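\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fc}{\mathfrak c}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
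\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Taylor expansions and change of weights for $\GL_2(\Q_p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ding's theorem on change of weights says that, in the $p$-adic local Langlands correspondence for $\GL_2(\Q_p)$, raising a Sen weight amounts to applying a translation functor. We give a short proof, based on a closed formula for the Casimir eigenvectors. We also show that, up to twist, exactly one $(\varphi,\Gamma)$-module has to be excluded from the statement.
\end{abstract}

\tableofcontents

\section{Introduction and notation}

Fix a finite extension $E$ of $\Q_p$, write $\cR_E$ for the Robba ring over $E$, and put $G:=\GL_2(\Q_p)$. For an indecomposable $(\varphi,\Gamma)$-module $D$ of rank $2$ over $\cR_E$, let $\pi(D)$ be the locally analytic representation of $G$ constructed by Colmez in \cite{Col16}. Ding \cite[Thm.~1.1]{Din23} expressed in terms of $\pi(D)$ the representations attached to certain submodules of $D$. The purpose of this note is to simplify the proof.

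We normalize $D$ by a twist so that its Sen weights are $(0,\alpha)$ with $\alpha\in E\setminus\Z_{<0}$. We fix $k\geq1$, put $V_k:=\Sym^kE^2$, and denote by $\fc$ the Casimir operator. Square brackets denote eigenspaces, and braces generalized eigenspaces. We call $D$ \emph{degenerate} if $\alpha\in\Z_{\geq0}$ and, possibly after enlarging $E$, there are a smooth character $\eta$ and a non-split exact sequence
\begin{equation}\label{degen}
0\lra\cR_E(\eta)\lra D\lra\cR_E(\eta z^{\alpha}|\cdot|)\lra0.
\end{equation}

\begin{theorem}\label{main}
(1) Suppose that $\End(D)=E$, and that $\alpha\neq0$ or $D$ is not de Rham. There is a unique $(\varphi,\Gamma)$-submodule $D'\subset D$ of Sen weights $(0,\alpha+k)$, and
\begin{equation}\label{iso}
\pi(D')^*\otimes{\det}^k\cong(\pi(D)^*\otimes_EV_k)[\fc=(\alpha+k)^2-1],
\end{equation}
unless $\alpha=0$ and $D$ is degenerate. In that case the left side of (\ref{iso}) embeds in the right side with codimension $k$, and the two sides are not isomorphic, even up to twist.

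(2) Suppose that $\alpha=0$ and that $D$ is de Rham and not trianguline. Let $\pi(D,i)$, $i\in\Z$, be the representations defined in \cite{Col19}. Then $(\pi(D)^*\otimes_EV_k)[\fc=k^2-1]\cong\pi(D,k)^*\otimes\det^k$, and there is an exact sequence
\[
0\lra\pi(D,k)^*\otimes{\det}^k\lra(\pi(D)^*\otimes_EV_k)\{\fc=k^2-1\}\lra\pi(D,-k)^*\lra0.
\]
\end{theorem}

\begin{remark}
(1) This is \cite[Thm.~1.1]{Din23} with two corrections. The first is the factor $\det^k$, which is not displayed there and is forced by the central characters.

(2) The second is the exception in part (1), where the statement of \textit{loc.\ cit.}\ is false. Its proof uses that $\pi(D')$ has no non-zero finite dimensional subrepresentation, and this fails exactly when $D$ is degenerate (see Lemma \ref{invariants}). For $\alpha\geq1$ we show that the conclusion holds nevertheless.

For $\alpha=0$ and given $\eta$, there is a unique module (\ref{degen}) by \cite[Thm.~0.2]{Col08}, and it does satisfy the hypotheses of part (1). Its endomorphisms are scalars, as there are no non-zero maps between its two graded pieces. It is not de Rham: the monodromy operator, which divides Frobenius eigenvalues by $p$ and preserves the line coming from $\cR_E(\eta)$, would vanish, and (\ref{degen}) would split by \cite[Thm.~A]{Ber08}.

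(3) Some generic trianguline cases of part (1) were first proved in \cite{JLS}. Wu \cite{Wu24} extended Ding's computations with $(\varphi,\Gamma)$-modules to families.
\end{remark}

Here is the idea of the proof. The derivation $\partial=t^{-1}\nabla$ acts on $D[1/t]$, and $V_k$ can be identified with $E[s]/s^{k+1}$. Conjugation by $\exp(s\partial)$ makes $\fc$ bidiagonal on $D[1/t]\otimes_EV_k$. One reads off that its eigenvectors for the eigenvalue $(\alpha+k)^2-1$ are the Taylor expansions
\[
J(v)=v+s\,\partial v+\cdots+\frac{s^k}{k!}\,\partial^kv .
\]
So the eigenspace in $D\otimes_EV_k$ is $\{v\in D\mid\partial v,\dots,\partial^kv\in D\}$, and this module is $D'$. The computation is the same for all $k$ and $\alpha$. It replaces the classification of the modules $D/t^nD$, the case by case study of $D\otimes_EV_1$ and the inductions through $V_1^{\otimes k}$ in \cite[\S~2]{Din23}. Moreover it uses only the relation $[\partial,t]=1$. In case (2) it therefore applies to $\pi(D)^*$ itself, with the operator $\partial$ that enters the definition of $\pi(D,i)$. Part (2) then becomes an algebraic identity, and no sheaf has to be translated.

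For part (1) we keep two ideas of \cite{Din23}: we translate Colmez's sheaf on $\bP^1(\Q_p)$ and invoke its uniqueness, and we then compare its Fr\'echet and compact type parts. For the comparison Ding refers to the argument of \cite[Lem.~3.21]{Col19}; we prove what is needed by looking at vectors fixed by the unipotent subgroup. The above description of $D'$ appears in \cite[\S~2.2]{Din23} as a consequence of the inductions, and \cite[\S~3.4]{Din23} derives Colmez's formulas from the theorem. We argue in the opposite direction. Finally, our maps $J$ and $\ev$ are modelled on the two ends of the tautological filtration of $\mathcal O_{\bP^1}\otimes V_k$, with $\partial$ as the coordinate, as in \cite{DLB17}. Computing translations from this filtration goes back to \cite{BB81}; see \cite[\S~2.2]{Su25} for the case of Drinfeld curves.

\subsection*{Notation}
We write $z$ for the inclusion $\Q_p^\times\subset E^\times$, $\varepsilon:=z|\cdot|$, and $\wt\delta$ for the weight of a character $\delta$ of $\Q_p^\times$. Such characters are viewed as characters of $G$ via $\det$. The strong dual of $\pi$ is $\pi^*$, and $\pi^\vee:=\pi^*\otimes\delta$ if $\pi$ has central character $\delta$. Maps of representations are continuous, and subrepresentations are closed. A non-trianguline module is understood to remain so after enlarging $E$.

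Let $B$, $B^-$ be the upper and lower Borel subgroups, $n(x):=\mat1x01$, $N:=n(\Q_p)$, $\tau:=\mat p001$, $w:=\mat0110$ and $P^+:=\mat{\Z_p\setminus\{0\}}{\Z_p}01$. In $\gl_2$ put $a^+:=\mat1000$, $a^-:=\mat0001$, $u^+:=\mat0100$, $u^-:=\mat0010$, $\fh:=a^+-a^-$ and $\fz:=a^++a^-$. The Casimir operator $\fc=\fh^2-2\fh+4u^+u^-$ satisfies
\begin{equation}\label{casimir}
\fc+1=(2a^+-\fz-1)^2+4u^+u^-.
\end{equation}

Let $X$ be the variable of $\cR_E$ and $t:=\log(1+X)$. The monoid $P^+$ acts on a $(\varphi,\Gamma)$-module $D$ through $\varphi$, $\Gamma$ and $n(x)=(1+X)^x$. Then $u^+$ acts by $t$, and $a^+$ by the derivative $\nabla$ of the $\Gamma$-action. The Sen weights are the eigenvalues of $\nabla$ on $D/tD$. If they are all zero, then $D$ is de Rham if and only if $\nabla D\subset tD$.

\section{Translations and Taylor expansions}

\subsection{Modules over the Weyl algebra}

Let $M$ be an $E$-vector space with operators $t$ and $\partial$ such that $[\partial,t]=1$ and $t$ is injective. Put $\nabla:=t\partial$. For $\alpha\in E$, let $M(\alpha)$ be the space $M$ with the $\gl_2$-action
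\begin{equation}\label{action}
u^+=t,\qquad a^+=t\partial,\qquad\fz=\alpha-1,\qquad u^-=-t\partial^2+(\alpha-1)\partial .
\end{equation}
The last formula says that $tu^-=-\nabla(\nabla-\alpha)$. Given the first three, it is equivalent by (\ref{casimir}) to $\fc=\alpha^2-1$.

View $V_k$ as the space of homogeneous polynomials of degree $k$ in the standard basis $e_1,e_2$ of $E^2$. We identify it with $E[s]/s^{k+1}$ by $s^i=(u^+)^ie_2^k=\frac{k!}{(k-i)!}e_1^ie_2^{k-i}$. Then $\gl_2$ acts on $V_k$ by $u^+=s$, $a^+=s\partial_s$, $\fz=k$ and $u^-=-s\partial_s^2+k\partial_s$. Define
\begin{align*}
J&:M\lra M\otimes_EV_k,& J(v)&:=\exp(s\partial)v=(\partial e_1+e_2)^kv,\\
\ev&:M\otimes_EV_k\lra M,&\ev(v\otimes P(e_1,e_2))&:=P(1,-\partial)v .
\end{align*}

\begin{proposition}\label{weyl}
(1) The map $J$ is a $\gl_2$-equivariant isomorphism
\[
M(\alpha+k)\xrightarrow{\ \sim\ }(M(\alpha)\otimes_EV_k)[\fc=(\alpha+k)^2-1].
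\]

(2) The sequence $0\ra M\xrightarrow{J}(M(0)\otimes_EV_k)\{\fc=k^2-1\}\xrightarrow{\ev}M\ra0$ is exact.
\end{proposition}

\begin{proof}
On $M[[s]]$, the conjugation $A\mapsto\exp(-s\partial)A\exp(s\partial)$ fixes $s$ and $\partial$, sends $t$ to $t-s$, and sends $\partial_s$ to $\partial_s+\partial$. It therefore transforms the diagonal action on $M(\alpha)\otimes_EV_k=M[[s]]/s^{k+1}$ into the action with $\fz=\alpha+k-1$ and
\begin{equation}\label{conj}
u^+=t,\qquad a^+=t\partial+s\partial_s,\qquad
u^-=-t\partial^2+(\alpha+k-1-2s\partial_s)\partial+(-s\partial_s^2+k\partial_s).
\end{equation}
Restricting to constants in $s$, we see that $J$ is equivariant. Every element of $M\otimes_EV_k$ is uniquely of the form $x=\sum_{i=0}^ks^iJ(v_i)$, and (\ref{casimir}) and (\ref{conj}) give
\begin{equation}\label{bidiag}
(\fc+1)\big(s^iJ(v)\big)=(\alpha+k-2i)^2\,s^iJ(v)+4i(k+1-i)\,s^{i-1}J(tv).
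\end{equation}
Thus the equation $(\fc+1)x=(\alpha+k)^2x$ implies that $tv_1=0$, and that $tv_i$ is a scalar multiple of $v_{i-1}$ for $2\leq i\leq k$. As $t$ is injective, it holds if and only if $v_1=\cdots=v_k=0$. This proves (1).

The vector $v_k$ is the coefficient of $s^k$ in $\exp(-s\partial)x$, which is $\ev(x)/k!$. When $\alpha=0$, the diagonal entry $(k-2i)^2$ in (\ref{bidiag}) equals $k^2$ exactly for $i=0$ and $i=k$. Hence $J(M)$ and the quotient given by $\ev$ are the only graded pieces that contribute to the generalized eigenspace, and (2) follows.
\end{proof}

\subsection{$(\varphi,\Gamma)$-modules of rank $2$}

Let $D$ have Sen weights $(0,\alpha)$ with $\alpha\notin\Z_{<0}$. Take $M=D[1/t]$ and $\partial=t^{-1}\nabla$. The action (\ref{action}) preserves $D$, because $\nabla(\nabla-\alpha)D\subset tD$ by Cayley--Hamilton. Put
\[
D':=\{v\in D\mid\partial^iv\in D\text{ for }1\leq i\leq k\}=J^{-1}(D\otimes_EV_k).
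\]

\begin{proposition}\label{sub}
(1) $D'$ is a $(\varphi,\Gamma)$-submodule of $D$ containing $t^kD$, and $J$ is a $P^+$-equivariant topological isomorphism $D'\xrightarrow{\sim}(D\otimes_EV_k)[\fc=(\alpha+k)^2-1]$.

(2) Suppose that $\alpha\neq0$ or $D$ is not de Rham. Then $D'$ is the unique $(\varphi,\Gamma)$-submodule of $D$ of Sen weights $(0,\alpha+k)$. Moreover $\wedge^2D'=t^k\wedge^2D$ and $\End(D')=\End(D)$.
\end{proposition}

\begin{proof}
(1) The map is bijective by Proposition \ref{weyl}. By the Leibniz rule, $D'$ is an $\cR_E$-module containing $t^kD$, and $J$ is $\cR_E$-linear if we let $f\in\cR_E$ act on $D\otimes_EV_k=D[s]/s^{k+1}$ through $\exp(s\partial)f$. Since $\exp(s\partial)$ is an automorphism of the topological ring $\cR_E[s]/s^{k+1}$, this makes $D\otimes_EV_k$ a finite free $\cR_E$-module with its natural topology. The submodule $J(D')$ is saturated, as $J(M)$ is a direct summand of $M\otimes_EV_k$. The ring $\cR_E$ is a B\'ezout domain, so $J(D')$ is a free direct summand. Hence $D'$ is free of rank $2$ and $J$ is a topological embedding.

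The operators $\varphi$, $\psi$ and $\gamma\in\Gamma$ commute with $\partial$ up to non-zero scalars, so they preserve $D'$. Stability under $\psi$ shows that $\varphi(D')$ generates $D'$. Finally, $\mat a001\in P^+$ conjugates $\partial$ to $a^{-1}\partial$ and $s$ to $as$, and $n(x)$ acts on $D\otimes_EV_k$ by $(1+X)^x\exp(xs)=\exp(s\partial)\big((1+X)^x\big)$. So $J$ is $P^+$-equivariant.

(2) Let $D''\subset D$ be any $(\varphi,\Gamma)$-submodule of rank $2$. The ring $\cR_E$ has elementary divisors, and its non-zero $(\varphi,\Gamma)$-stable principal ideals are generated by powers of $t$ (see \cite[Prop.~4.12]{Ber02} and \cite[Lem.~I.3.2]{Ber08}). So $D''=\langle t^af_1,t^bf_2\rangle$ for a basis $f_1,f_2$ of $D$ and integers $0\leq a\leq b$. Stability under $\nabla$ gives
\begin{equation}\label{tri}
\nabla f_1\in\langle f_1,t^{b-a}f_2\rangle .
\end{equation}
If $a<b$, the matrices of $\nabla$ in these bases of $D$ and $D''$ are thus triangular modulo $t$. Their diagonal entries are $(\varphi,\Gamma)$-invariant, hence constant. Therefore $D''$ has weights $(\lambda_1+a,\lambda_2+b)$, where $\{\lambda_1,\lambda_2\}=\{0,\alpha\}$ are the diagonal entries for $D$. This formula for the weights is clear if $a=b$.

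First take $D''=D'$, so that $b\leq k$. As $J(D')$ is stable under $u^-$, Proposition \ref{weyl} gives $\nabla(\nabla-\alpha-k)D'\subset tD'$. So $\nabla$ is semisimple on $D'/tD'$, with eigenvalues in $\{0,\alpha+k\}$. Suppose it is a scalar. The formula for the weights, with $\alpha\notin\Z_{<0}$ and $0\leq a\leq b\leq k$, forces $\alpha=0$ and $a=b$. Then $D'=t^aD$, so $\nabla$ vanishes on $D/tD$ and $D$ is de Rham, which was excluded. Hence $D'$ has weights $(0,\alpha+k)$.

Now let $D''$ be any submodule of weights $(0,\alpha+k)$. Then $a+b=k$, so $\lambda_2+b\neq0$. It follows that $\lambda_1=a=0$, $\lambda_2=\alpha$ and $b=k$. Put $D_j:=\langle f_1,t^jf_2\rangle$. By (\ref{tri}) and $\lambda_1=0$ we have $\partial f_1\in D_{k-1}$. Also $\partial(t^jf_2)\equiv(\alpha+j)t^{j-1}f_2$ modulo $D_j$ for $j\geq1$, and $\alpha+j\neq0$. Hence
\[
D_j+\partial D_j=D_{j-1}\quad(1\leq j\leq k),\qquad\text{and so}\qquad D=D''+\partial D''+\cdots+\partial^kD''.
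\]
In particular $D''\subset D'$. Both have determinant $t^k\wedge^2D$, so they are equal. An endomorphism of $D$ or of $D'$ extends to $D[1/t]$ and commutes with $\partial$. By the last display and the definition of $D'$, it preserves both modules.
\end{proof}

\section{Representations of $\GL_2(\Q_p)$}

\subsection{Colmez's construction}\label{recall}

We first collect the results that we quote. Put $I(\delta_1,\delta_2):=(\Ind_{B^-}^G\delta_1\varepsilon^{-1}\otimes\delta_2)^{\an}$ and $\Sigma:=\{z^j|\cdot|\ :\ j\geq1\}$. The following facts are standard (see \cite[\S~6]{ST02} or \cite[\S~2.1]{SW26}).
\begin{itemize}
\item[(P)] The principal series $I=I(\delta_1,\delta_2)$ has finite length, and $\fc+1$ acts on it by $(\wt\delta_1-\wt\delta_2)^2$. It is irreducible unless $\wt\delta_1-\wt\delta_2\in\Z_{\geq1}$. Each of its irreducible constituents embeds in some principal series. If $\delta_1/\delta_2=z^j|\cdot|\in\Sigma$, then $I$ contains $W:=V_{j-1}\otimes\delta_2$, and $I/W$ has no finite dimensional constituent.
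\end{itemize}
If $F\in I^N$, then $F(n(x)w)$ is a constant multiple of $(\delta_1\delta_2^{-1}\varepsilon^{-1})(x)$ for $x\neq0$, and it is analytic at $x=0$. So $I^N=W^N$ if $\delta_1/\delta_2\in\Sigma$, and $I^N=0$ otherwise. By (P), an infinite dimensional irreducible constituent of a principal series thus has no non-zero $N$-invariant vector.

Let $D$ be of rank $2$ with $\End(D)=E$, and define $\delta_D$ by $\wedge^2D\cong\cR_E(\delta_D\varepsilon)$.
\begin{itemize}
\item[(C1)] (\cite[Thm.~0.1]{Col16}) There is a unique $G$-equivariant sheaf $U\mapsto D\boxtimes U$ of analytic type on $\bP^1=\bP^1(\Q_p)$, with central character $\delta_D$, such that $D\boxtimes\Z_p=D$ as a topological $P^+$-module. There is an exact sequence
\[
0\lra\pi(D)^\vee\lra D\boxtimes\bP^1\lra\pi(D)\lra0 .
\]
Here $\pi(D)$ is admissible, so it is of compact type and $\pi(D)^\vee$ is a Fr\'echet space. These objects are compatible with twists and with finite extensions of $E$.

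\item[(C2)] (\cite{Col10}, \cite{Col16}) If $D$ is absolutely irreducible then, after enlarging $E$, $\pi(D)$ is a twist of $\Pi^{\an}$, for an infinite dimensional irreducible admissible unitary Banach representation $\Pi$.

\item[(C3)] (\cite[\S~6]{Col16}; see also \cite[Thm.~0.7]{Col14} and \cite[\S~1.2]{GRJ}) Suppose that $D$ is an extension of $\cR_E(\delta_2)$ by $\cR_E(\delta_1)$. Then $\pi(D)$ surjects onto $I(\delta_2,\delta_1)$. The kernel is $I(\delta_1,\delta_2)$ if $\delta_1/\delta_2\notin\Sigma$, and is a non-split extension of $W$ by $I(\delta_1,\delta_2)/W$ if $\delta_1/\delta_2\in\Sigma$. The subspace $I(\delta_2,\delta_1)^\vee$ of $\pi(D)^\vee$ is the space of distributions $\cR_E^+(\delta_1)\boxtimes\bP^1$. It is topologically generated under $G$ by the Dirac mass at $0$, which is the standard basis vector $1_{\delta_1}$ of $\cR_E(\delta_1)\subset D$.

\item[(C4)] (\cite[Thm.~0.8, \S~3.3]{Col19}) For $D$ as in Theorem \ref{main} (2), the $\pi(D,i)$ are defined as follows. There is a continuous operator $\partial$ on $\pi(D)$ such that, for $g=\mat abcd\in G$, the operator $a-c\partial$ is invertible and
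\begin{equation}\label{partial}
a^+=u^+\partial,\qquad a^-=-\partial u^+,\qquad g\partial g^{-1}=(d\partial-b)(a-c\partial)^{-1}.
\end{equation}
Then $\pi(D,i)$ is the space $\pi(D)$ with the action $g*_iv:=(a-c\partial)^igv$.
\end{itemize}
In (C1), analytic type means that the sections over a compact open set $U$ form an LF space which is a continuous module over the distribution algebra of any compact open subgroup stabilizing $U$. Note that the $P^+$-action determines the sheaf on $\Z_p$, since $D\boxtimes(i+p^n\Z_p)=\mat{p^n}i01D$.

\subsection{Vectors fixed by $N$}

In this subsection $D$ is as in Theorem \ref{main} (1). By Proposition \ref{sub}, so is $D'$, with $\alpha+k$ in place of $\alpha$. Since $D[1/t]=D'[1/t]$, we may enlarge $E$ so that $D$ and $D'$ both fall under (C2) or both fall under (C3). This is harmless, because the theorem will come from comparing two subspaces of $D'\boxtimes\bP^1$.

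The module $D'$ is degenerate if and only if $D$ is. Indeed, their triangulations correspond, with parameters $\delta_i'=z^{n_i}\delta_i$, where $n_i\geq0$ and $n_1+n_2=k$. If $\wt\delta_1=0$, then $\cR_E(\delta_1)$ is stable under $\partial$ and so lies in $D'$, which gives $n_1=0$. If $\wt\delta_1'=0$, then $n_1=0$ because $\wt\delta_1\notin\Z_{<0}$. In either case $(\delta_1',\delta_2')=(\delta_1,z^k\delta_2)$.

\begin{lemma}\label{invariants}
There is a finite dimensional subrepresentation $W(D)\subset\pi(D)$ such that $(\pi(D)/W(D))^N=0$. It has dimension $\alpha$ if $D$ is degenerate, and it is zero otherwise.
\end{lemma}

\begin{proof}
In case (C2), let $v\in\Pi^N$ lie in the unit ball. Modulo any power of $p$ it is fixed by $N$ and by an open subgroup, hence by $\SL_2(\Q_p)$. So $v\in\Pi^{\SL_2(\Q_p)}=0$.

In case (C3), choose the triangulation (\ref{degen}) if $D$ is degenerate. If neither $\delta_1/\delta_2$ nor $\delta_2/\delta_1$ lies in $\Sigma$, then $\pi(D)^N=0$ by \S~\ref{recall}.

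Suppose $\delta_1/\delta_2=z^j|\cdot|\in\Sigma$. Then $\pi(D)^N$ injects into the line $W^N$. So a non-zero $v\in\pi(D)^N$ would be a $B$-eigenvector of $\fh$-weight $j-1$. On $\mathrm U(\gl_2)v$ we have $n(x)=\exp(xu^+)$. Hence $(u^-)^jv$, which is killed by $u^+$, is $N$-invariant, and it vanishes because its weight is not $j-1$. Then $\mathrm U(\gl_2)v$ has dimension $j$. It is stable under $B$ and under an open subgroup, hence under $G$, and it splits the non-split extension in (C3). So again $\pi(D)^N=0$.

Suppose $\delta_2/\delta_1\in\Sigma$, which means that $D$ is degenerate and $\alpha\geq1$. Twist so that $\delta_1=1$. Let $Y\subset\pi(D)$ be the preimage of $V_{\alpha-1}\subset I(\delta_2,\delta_1)$. Evaluation at $1$ is a $B^-$-map $\ell:I(\delta_1,\delta_2)\ra\chi:=\varepsilon^{-1}\otimes z^\alpha|\cdot|$, and $Y/\ker\ell$ is an extension of $V_{\alpha-1}$ by $\chi$. As $\chi$ is not algebraic, the eigenspaces of the diagonal torus for algebraic characters span a complement to $\chi$. This complement is stable under $u^-$, hence under $B^-$. So $\ell$ extends to a $B^-$-map $Y\ra\chi$, and Frobenius reciprocity gives $Y=I(\delta_1,\delta_2)\oplus V_{\alpha-1}$. Let $W(D)$ be the second summand. All constituents of $\pi(D)/W(D)$ are infinite dimensional, so $(\pi(D)/W(D))^N=0$.
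\end{proof}

\begin{lemma}\label{maps}
Every $G$-map $\pi(D')^\vee\ra\pi(D)\otimes_EV_k$ takes values in $W(D)\otimes_EV_k$.
\end{lemma}

\begin{proof}
Put $Z:=(\pi(D)/W(D))\otimes_EV_k$. Since $N$ acts unipotently on $V_k$, we have $Z^N=0$. We show that any $G$-map $f:\pi(D')^\vee\ra Z$ is zero.

In case (C3), each constituent $\sigma$ of $\pi(D')$ embeds in a principal series. So $\sigma^*$ is topologically generated under $G$ by evaluation at $w$, which is $N$-invariant. Hence $f=0$ by d\'evissage.

In case (C2), after a twist, $f$ is a map $(\Pi'^{\,\an})^*\ra\Pi^{\an}\otimes_EV$, with $\Pi$, $\Pi'$ unitary and $V$ a twist of $V_k$. Let $S$ be the image under $f$ of the unit ball of $\Pi'^{\,*}$. It is bounded and $G$-stable. As $\Pi'^{\,*}$ is dense in $(\Pi'^{\,\an})^*$, it suffices to show that $S=0$. For $v\in S$ and $m,j\geq0$ we have
\[
(u^+)^mv=p^{mj}\,\tau^{-j}(u^+)^m\tau^jv .
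\]
The set $(u^+)^mS$ is bounded in the Banach space $\Pi\otimes_EV$. Choose $m$ with $|p|^m\|\tau^{-1}\|<1$ and let $j\ra\infty$; we get $(u^+)^mS=0$. Since $S$ is bounded in a space of compact type, its elements are analytic for a common open subgroup. So the formula $n(x)v=\sum_{i<m}x^i(u^+)^iv/i!$ holds for all $v\in S$ and all $x$ in a fixed neighbourhood of $0$. Conjugating by powers of $\tau$, we see that it holds for all $x\in\Q_p$. If $v\neq0$, the last non-zero $(u^+)^iv$ is then $N$-invariant, a contradiction.
\end{proof}

\subsection{Change of weights}

\begin{proof}[Proof of Theorem \ref{main} (1)]
The assertion on submodules is Proposition \ref{sub} (2). Write
\[
T(-):=(-\otimes_EV_k)[\fc=(\alpha+k)^2-1].
\]

\emph{Translating the sheaf.} The $\gl_2$-action on $D=D\boxtimes\Z_p$ is (\ref{action}), by the following argument of Dospinescu \cite{Dos12}. We have $\fz=\wt\delta_D=\alpha-1$. The operator $\fc$ is continuous and commutes with $P^+$, so it lies in $\End(D)=E$. Reducing (\ref{casimir}) modulo $t$ and using that $0$ is a Sen weight, we find $\fc=\alpha^2-1$, as required.

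Now $U\mapsto T(D\boxtimes U)$ is a $G$-equivariant sheaf with central character $z^k\delta_D=\delta_{D'}$. By Proposition \ref{sub}, $J$ identifies $D'$ with its sections over $\Z_p$. It is of analytic type: the action of distributions passes to $-\otimes_EV_k$ and commutes with $\fc$, and every $U$ is a finite disjoint union of translates of $\Z_p$. The uniqueness in (C1) gives $D'\boxtimes\bP^1=T(D\boxtimes\bP^1)$. We obtain two exact sequences with the same middle term:
\begin{align*}
0\lra T(\pi(D)^\vee)\lra{}&D'\boxtimes\bP^1\xrightarrow{\ q\ }\pi(D)\otimes_EV_k,\\
0\lra\pi(D')^\vee\lra{}&D'\boxtimes\bP^1\lra\pi(D')\lra0 .
\end{align*}
After a twist by $\delta_D$, the two sides of (\ref{iso}) become $\pi(D')^\vee$ and $T(\pi(D)^\vee)$.

\emph{The map $q$ vanishes on $\pi(D')^\vee$.} If $W(D)=0$, this is Lemma \ref{maps}. Otherwise $D$ and $D'$ are degenerate, with parameters $(\delta_1,\delta_2)$ and $(\delta_1,\delta_2')$, where $\delta_2'=z^k\delta_2$. By (C3), $J(1_{\delta_1})=1_{\delta_1}\otimes e_2^k$ lies in $\pi(D)^\vee\otimes_EV_k$, so $q$ kills $I(\delta_2',\delta_1)^\vee$. The induced map on the quotient $I(\delta_1,\delta_2')^\vee$ of $\pi(D')^\vee$ has finite rank by Lemma \ref{maps}. It is zero because $I(\delta_1,\delta_2')$ is irreducible.

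We therefore have an exact sequence
\[
0\lra\pi(D')^\vee\lra T(\pi(D)^\vee)\lra K\lra0,\qquad K:=\ker\big(\pi(D')\xrightarrow{\ q\ }\pi(D)\otimes_EV_k\big).
\]

\emph{Computation of $K$.} Being closed in $\pi(D')$, the space $K$ is a countable union of Banach spaces $K_n$ with compact inclusions. It is also the image of the Fr\'echet space $T(\pi(D)^\vee)$, so $K=K_n$ for some $n$ by Grothendieck's factorization theorem. The compact map $K_n\ra K_{n+1}$ is then bijective, and $K$ is finite dimensional. A non-zero finite dimensional representation of $G$ has non-zero $N$-invariants, so $K\subset W(D')$ by Lemma \ref{invariants}.

If $D$ is not degenerate, then $W(D')=0$ and (\ref{iso}) follows.

Suppose $D$ is degenerate and $\alpha\geq1$. A $B^-$-stable flag of $V_k$ gives a filtration of $\pi(D)\otimes_EV_k$ with graded pieces $I(z^i\delta_1,z^{k-i}\delta_2)$ and $I(z^{k-i}\delta_2,z^i\delta_1)$ for $0\leq i\leq k$. On these $\fc+1$ acts by $(\alpha+k-2i)^2$, which equals $(\alpha+k)^2$ only for $i=0$. The two pieces with $i=0$ are those of $\pi(D')$. Dualizing, we see that the length of $T(\pi(D)^\vee)$ is at most that of $\pi(D')^\vee$. So $K=0$ and (\ref{iso}) follows.

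Suppose finally that $D$ is degenerate and $\alpha=0$. Then $W(D)=0$, so $(\pi(D)\otimes_EV_k)^N=0$ and $q$ kills $W(D')$. Hence $K=W(D')$ has dimension $k$. The two sides of (\ref{iso}) have different finite lengths, so no twist makes them isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
Put $M:=\pi(D)^\vee$ and let $\partial$ act on $M$ by transposition. As $\wt\delta_D=-1$, the operators $a^+$, $a^-$, $u^+$ on $M$ are the transposes of the operators $a^-$, $a^+$, $-u^+$ on $\pi(D)$. So (\ref{partial}) holds on $M$ as well. Define the actions $*_i$ on $M$ by the formula in (C4). By transposition,
\begin{equation}\label{dual}
(M,*_{-i})=\pi(D,i)^*\otimes\delta_D .
\end{equation}

We check that Proposition \ref{weyl} applies to $M$, with $u^+$ in the role of $t$. By (\ref{partial}), $[\partial,u^+]=-\fz=1$. As in the previous proof, $\gl_2$ acts on $D$ by (\ref{action}) with $\alpha=0$. The map $x\mapsto(\Res_{\Z_p}x,\Res_{\Z_p}wx)$ embeds $M$ in $D\times D$. It shows that $\fc=-1$ on $M$, and it carries $u^+$ to $(t,-t^{-1}\nabla^2)$. The kernel of $\nabla$ on $D$ is finite dimensional and $(\varphi,\Gamma)$-stable, so it is zero because $D$ is not trianguline. Hence $u^+$ is injective on $M$, and $M=M(0)$ as a $\gl_2$-module.

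Proposition \ref{weyl} now gives $(M\otimes_EV_k)[\fc=k^2-1]=J(M)$ and an exact sequence of Fr\'echet spaces
\[
0\lra M\xrightarrow{\ J\ }(M\otimes_EV_k)\{\fc=k^2-1\}\xrightarrow{\ \ev\ }M\lra0 .
\]
It remains to identify the $G$-actions. Let $g=\mat abcd$, so that $ge_1=ae_1+ce_2$ and $ge_2=be_1+de_2$. By (\ref{partial}),
\[
(g\partial g^{-1})\,ge_1+ge_2=\det(g)\,(a-c\partial)^{-1}(\partial e_1+e_2).
\]
Taking $k$-th powers gives $gJ(v)=\det(g)^kJ(g*_{-k}v)$. Likewise, for $v\in M$ and $P\in V_k$,
\[
\ev(g(v\otimes P))=P(a-c\partial,\,b-d\partial)\,gv=(a-c\partial)^kP(1,-g\partial g^{-1})\,gv=g*_k\ev(v\otimes P).
\]
So the subrepresentation is $(M,*_{-k})\otimes\det^k$ and the quotient is $(M,*_k)$. By (\ref{dual}), twisting by $\delta_D^{-1}$ gives the theorem.
\end{proof}

\end{document}
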